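\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\length}{length}

\title[Empirical measures in $\infty$-transportation distance]
{A short proof of the rate of convergence of empirical measures in
$\infty$-transportation distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garc\'ia Trillos and Slep\v{c}ev on
the $\infty$-transportation distance between a measure on a Lipschitz domain
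and its empirical measure. No matching bound for the cube is assumed. In the
plane, the factor $(\ln n)^{3/4}$ follows from Bernstein's inequality and one
weighted union bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$, $d\geq 2$, be open and bounded. The
\emph{$\infty$-transportation distance} of two probability measures
$\mu_1,\mu_2$ on $D$ is
\[
d_\infty(\mu_1,\mu_2):=\inf\big\{R>0 \,:\, \text{some coupling of }
\mu_1,\mu_2 \text{ is concentrated on } \{|x-y|\leq R\}\big\}.
\]
Given independent points $X_1,\dots,X_n$ with common law $\nu$, we write
\[
\nu_n:=\frac1n\sum_{i=1}^n\delta_{X_i},
\qquad
\phi(n):=
\begin{cases}
(\ln n)^{3/4}\,n^{-1/2} & \text{if } d=2,\\
(\ln n)^{1/d}\,n^{-1/d} & \text{if } d\geq 3.
\end{cases}
\]
Our purpose is to give a simple proof of the following result of
Garc\'ia Trillos and Slep\v{c}ev \cite[Theorem 1.1]{GTS}.

\begin{theorem}\label{main}
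Suppose that $D\subset\R^d$ is bounded, open and connected, and has Lipschitz
boundary. Suppose that the probability measure $\nu$ on $D$ has a density with
values in $[1/\lambda,\lambda]$, where $\lambda\geq1$. For each $\alpha>2$
there is a constant $C=C(\alpha,D,\lambda)$ such that
\[
\PP\big(d_\infty(\nu,\nu_n)>C\phi(n)\big)=O(n^{-\alpha/2}).
\]
\end{theorem}

The proof gives constants $C_0,c_0>0$, depending only on $D$ and $\lambda$,
such that
\begin{equation}\label{tail}
\PP\big(d_\infty(\nu,\nu_n)>C_0r\big)\leq C_0\,n^2e^{-c_0nr^d}
\qquad\text{for all } n\geq3,\ r\geq\phi(n).
\end{equation}
Since $n\phi(n)^d\geq\ln n$, the theorem follows by taking $r=M\phi(n)$ with
$M\geq1$ and $c_0M^d\geq 2+\alpha/2$. For $d=2$, \eqref{tail} also gives on
every such $D$ the smaller exceptional probability $C\exp(-c(\ln n)^{3/2})$,
which is stated in \cite{GTS} for the square.

\subsection{Background.}
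For the uniform measure on a cube, Theorem \ref{main} is due to Leighton and
Shor \cite{LS} when $d=2$, and to Shor and Yukich \cite{SY} when $d\geq3$. The
latter work builds on the dyadic construction of Ajtai, Koml\'os and Tusn\'ady
\cite{AKT}. Both \cite{LS} and \cite{SY} contain matching lower bounds, which
we do not revisit.

The planar case is the hard one. It rests on a bound for the discrepancy
$\nu_n(A)-\nu(A)$ of all regions $A$ enclosed by grid curves. Leighton and
Shor obtain it by approximating the curve by polygons and counting the
resulting configurations of triangles. Talagrand \cite[Section 3.4]{T1},
\cite[Section 4.7]{T2} derives it from generic chaining and his ellipsoid
theorem. Gaussian versions of the problem are treated by multiscale induction
by Ding and Wirth \cite{DW} and, in a linearized form, by Otto, Palmieri and
Wagner \cite{OPW}. Recently Cheng, Otto, Palmieri and Wachtel \cite{COPW},
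relying on \cite{COP}, proved that $\mathbb{E}\,d_\infty(\nu,\nu_n)/\phi(n)$
converges for the uniform measure on the square. That finer result uses a
Koml\'os--Major--Tusn\'ady coupling and regularity theory for optimal curves.

General densities and domains were reached in \cite{GTS}. On the cube, that
proof constructs a transport scale by scale when $d\geq3$, and quotes
Talagrand's chaining estimates when $d=2$. A Lipschitz domain is then mapped
onto a smooth one, the smooth domain is cut into bi-Lipschitz images of a
cube, and mass is exchanged between the pieces by induction on their number.

\subsection{Outline of the approach.}
We work with test functions rather than with transportation maps. A test
function on $D$ can be extended to a cube containing $D$, so the domain need
not be smoothed or cut into deformed cubes. The estimate for test functions
uses only the upper bound on the density, so it applies to $\nu$ regarded as a
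measure on that cube.

Let $E_jF$ be the function obtained by averaging $F$ over each dyadic cube
$2^{-j}(z+[0,1)^d)$, $z\in\Z^d$. The estimate is the following.

\begin{proposition}\label{disc}
Let $\nu$ be a probability measure on $(0,1)^d$ with density at most
$\lambda$. Let $n\geq3$ and $m\geq0$ be integers with $r:=2^{-m}\geq\phi(n)$.
Outside an event of probability at most $Cn^2e^{-nr^d}$,
\begin{equation}\label{eq:disc}
\Big|\int E_mF\,d(\nu_n-\nu)\Big|\leq Cr\,\|\nabla F\|_{L^1(\R^d)}
\end{equation}
for all $F\in W^{1,1}(\R^d)$ vanishing outside $(0,1)^d$. Here
$C=C(d,\lambda)$.
\end{proposition}

For $d\geq3$ the proof amounts to summing a geometric series. It is a dual
form of the dyadic argument of \cite{AKT,SY}, close to Laczkovich's way of
bounding discrepancy by perimeter \cite{Lac}.

For $d=2$ we return to the idea of Leighton and Shor of approximating a curve
by polygons with vertices on finer and finer lattices. We use the
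orthogonality of dyadic interpolations, as in \cite{OPW}, and we handle
self-intersections by winding numbers, as in \cite{DW,COP}. The simplification
comes from recording each refinement of the polygon as a list of integer
vectors. The $\ell^1$ size of these lists controls both the area that changes
and the cost of the polygon in a weighted union bound, a device familiar from
model selection \cite{BBM}. Bernstein's inequality involves the geometric mean
of area and cost. It therefore gives a bound which is \emph{linear} in the
$\ell^1$ size and can be summed directly over the scales. No chaining
functional, ellipsoid theorem or classification of triangles is needed.

To deduce Theorem \ref{main} we spread $\nu_n$ over cells of size $r$ and
apply Strassen's theorem. For the uniform measure on the square this reduction
appears in \cite[Sections 3.1--3.2]{COPW}, and our Lemma \ref{transport} is a
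variant of the upper bound in Proposition 1 there. Earlier forms of the
principle are in \cite{Lac,ST}, and analogues for finite exponents are in
\cite{Peyre,Divol}.

Subsection \ref{prelim} lists the classical facts that we quote. Section
\ref{cube} proves Proposition \ref{disc}, first for $d\geq3$ and then for
$d=2$. Section \ref{general} proves Theorem \ref{main}.

\subsection{Preliminaries and notation.}\label{prelim}
We set $\sigma:=\nu_n-\nu$. We write $|A|$ for the Lebesgue measure of $A$,
$F_A$ for the Lebesgue average of $F$ over $A$, and $B(x,s)$ for an open ball.
The positive constants $C,c$ may change from line to line. They depend only on
$d,\lambda$ in Section \ref{cube}, and only on $D,\lambda$ in Section
\ref{general}. Note that $n\geq3$ and $r\geq\phi(n)$ imply $r^{-d}\leq n$.

\emph{Bernstein's inequality} \cite[Theorem 2.10]{BLM}. If $g$ is Borel,
$|g|\leq1$ and $\int g^2d\nu\leq v$, then for $t>0$
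\begin{equation}\label{bern}
\PP\Big(\Big|\int g\,d\sigma\Big|>\sqrt{\frac{2vt}{n}}+\frac tn\Big)
\leq2e^{-t}.
\end{equation}

\emph{Strassen's theorem} \cite[Theorem 11]{Str}, the version for measures of
Hall's marriage lemma. Let $S^R:=\{x:\dist(x,S)\leq R\}$. If two probability
measures satisfy $\mu_1(S)\leq\mu_2(S^R)$ for all nonempty closed
$S\subset\R^d$, then $d_\infty(\mu_1,\mu_2)\leq R$.

\emph{Poincar\'e's inequality} \cite[Chapter 12]{Leoni}. If $D$ is as in
Theorem \ref{main}, then
\begin{equation}\label{poin}
\|f-f_D\|_{L^1(D)}\leq C(D)\|\nabla f\|_{L^1(D)}
\qquad\text{for } f\in W^{1,1}(D).
\end{equation}
By scaling, the constant for a cube of side $s$ is $C(d)s$.

\emph{Two properties of Lipschitz domains.} Let $D$ be as in Theorem
\ref{main}, with $\overline D\subset(0,1)^d$. The interior cone condition
\cite[Chapter 4]{AF} gives
\begin{equation}\label{cone}
|D\cap B(x,s)|\geq c(D)s^d\qquad\text{for } x\in D,\ 0<s\leq1.
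\end{equation}
By the Sobolev extension theorem \cite[Section 4.4]{EG} and \eqref{poin}, for
each $f\in W^{1,1}(D)$ there is $F\in W^{1,1}(\R^d)$, vanishing outside
$(0,1)^d$, such that
\begin{equation}\label{ext}
F=f-f_D\ \text{ on } D,
\qquad
\|\nabla F\|_{L^1(\R^d)}\leq C(D)\|\nabla f\|_{L^1(D)}.
\end{equation}

\section{The discrepancy estimates for $(0,1)^d$.}\label{cube}

Throughout this section $\nu$, $n$ and $r=2^{-m}$ are as in Proposition
\ref{disc}.

\subsection{The discrepancy estimates for $(0,1)^d$: $d\geq3$.}

\begin{proof}[Proof of Proposition \ref{disc} for $d\geq3$]
The cube $[0,1)^d$ contains at most $2r^{-d}\leq2n$ dyadic cubes $Q$ of side
$s\geq r$. Apply \eqref{bern} to each $\one_Q$ with $t=nr^d$. Outside an event
of probability at most $4ne^{-nr^d}$, all these cubes satisfy
\[
|\sigma(Q)|\leq\sqrt{2\lambda s^dr^d}+r^d\leq C(r/s)^{d/2}|Q|.
\]
The function $E_jF-E_{j-1}F$ is constant on dyadic cubes of side $2^{-j}$, and
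Poincar\'e's inequality on cubes gives
\[
\|E_jF-E_{j-1}F\|_{L^1}\leq\|F-E_{j-1}F\|_{L^1}\leq C2^{-j}\|\nabla F\|_{L^1}.
\]
Also $\int E_0F\,d\sigma=0$, since $E_0F$ is constant on $[0,1)^d$. Hence
\[
\Big|\int E_mF\,d\sigma\Big|
\leq C\sum_{j=1}^m(2^jr)^{d/2}\,2^{-j}\|\nabla F\|_{L^1}
=Cr\|\nabla F\|_{L^1}\sum_{j=1}^m2^{-(m-j)(d/2-1)}.
\]
The last sum is bounded independently of $m$ because $d>2$.
\end{proof}

\subsection{The discrepancy estimates for $(0,1)^2$.}
For a closed curve $P$ in the plane, let $U(P)$ be the open set of points not
on $P$ around which $P$ has nonzero winding number. If $P$ is simple, then
$U(P)$ is its interior, and the winding number is $\one_{U(P)}$ or
$-\one_{U(P)}$ according to the orientation.

We begin with a deterministic construction. Fix integers $k,q\geq1$, and put
$\ell:=2^kr$ and $s_j:=2^{-j}\ell$ for $0\leq j\leq k$. A \emph{$j$-polygon}
is a closed curve $[0,\ell]\to\R^2$ which is affine between consecutive
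multiples of $s_j$. Its values at these multiples are its \emph{vertices}.

Let $\gamma$ be a $1$-Lipschitz $k$-polygon with vertices in $r\Z^2$. Let
$\gamma_j$ be the $j$-polygon which agrees with $\gamma$ at the multiples of
$s_j$. Let $P_j$ be the $j$-polygon obtained by rounding both coordinates of
each vertex of $\gamma_j$ down to a multiple of $s_j/q$. Then $P_0$ is
constant, and $P_k=\gamma$ because $r\Z^2\subset(s_k/q)\Z^2$. The vertices of
$P_{j-1}$ lie in $(2s_j/q)\Z^2$, so the midpoints of its sides lie in
$(s_j/q)\Z^2$. Therefore
\[
z_{j,i}:=\frac q{s_j}\,(P_j-P_{j-1})(is_j)\in\Z^2
\qquad\text{for } 1\leq j\leq k,\ 0\leq i<2^j.
\]
The list $z_j:=(z_{j,i})_i$ and the polygon $P_{j-1}$ determine $P_j$. We
measure the size of these lists by
\[
w_j:=\sum_{0\leq i<2^j}(1+|z_{j,i}|),\qquad W_j:=w_1+\dots+w_j.
\]

\begin{lemma}\label{polygons}
The area $a_j$ of the symmetric difference of $U(P_j)$ and $U(P_{j-1})$
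satisfies
\begin{equation}\label{area}
a_j\leq\min\big\{3s_j^2W_j/q,\ 12s_j\ell\big\}.
\end{equation}
Moreover,
\begin{equation}\label{budget}
\sum_{j=1}^ks_jW_j\leq(8k+q\sqrt k)\,\ell.
\end{equation}
\end{lemma}

\begin{proof}
Put $h_j:=\gamma_j-\gamma_{j-1}$. This $j$-polygon vanishes at the even
multiples of $s_j$. At an odd multiple $t$ it equals
$\gamma(t)-\frac12(\gamma(t-s_j)+\gamma(t+s_j))$, so $|h_j|\leq s_j$
everywhere. The rounding error $\gamma_j-P_j$ takes values in $[0,s_j/q]^2$.
It follows that each $P_j$ is $3$-Lipschitz and that
\begin{equation}\label{step}
|P_j-P_{j-1}|\leq|h_j|+3s_j/q\leq4s_j.
\end{equation}

Consider the homotopy $H(t,\theta):=(1-\theta)P_{j-1}(t)+\theta P_j(t)$ on
$[0,\ell]\times[0,1]$. The two polygons have the same winding number around
any point outside the image of $H$. The map $H$ is piecewise smooth, with
$|\det DH|\leq3|P_j-P_{j-1}|$. Bounding the area of its image by the integral
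of the Jacobian, we get
\[
a_j\leq3\int_0^\ell|P_j-P_{j-1}|\,dt.
\]
The integral is at most $4s_j\ell$ by \eqref{step}. The integrand is convex
between consecutive multiples of $s_j$, so the integral is also at most its
trapezoidal sum $(s_j^2/q)\sum_i|z_{j,i}|$. This proves \eqref{area}.

Since $h_j$ vanishes at every other vertex,
$\|h_j'\|_{L^1}=2\sum_i|h_j(is_j)|$. The first inequality in \eqref{step} thus
gives
\[
s_jw_j\leq4\ell+\frac q2\,\|h_j'\|_{L^1}.
\]
On each interval $(is_j,(i+1)s_j)$, the derivative $\gamma_j'$ is the average
of $\gamma'$. Hence $h_1',\dots,h_k'$ are orthogonal in $L^2(0,\ell)$, and
their sum is $\gamma'$. By the Cauchy--Schwarz inequality,
\[
\sum_{j=1}^k\|h_j'\|_{L^1}\leq\sqrt{k\ell}\,\|\gamma'\|_{L^2}\leq\sqrt k\,\ell.
\]
Finally $\sum_js_jW_j\leq2\sum_js_jw_j$, because $s_j$ halves at each step.
These three estimates give \eqref{budget}.
\end{proof}

By a \emph{circuit} we mean a simple closed path in $[0,1]^2$ along the edges
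of the grid $r\Z^2$. The next lemma is the discrepancy bound of Leighton and
Shor.

\begin{lemma}\label{circuits}
Outside an event of probability at most $Cn^2e^{-nr^2}$, every circuit
$\gamma$ satisfies
\[
|\sigma(U(\gamma))|\leq Cr\length(\gamma).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} The square $[0,1]^2$ contains $(1+1/r)^2\leq4n$ grid points, so
a circuit $\gamma$ has $N\leq4n$ edges. Let
\[
k:=\lceil\log_2N\rceil\leq5\ln n,\qquad q:=\lceil\sqrt{\ln n}\,\rceil.
\]
Traverse $\gamma$ once at unit speed, starting at a grid point, and then stay
at rest until time $\ell=2^kr\leq2\length(\gamma)$. The construction above
applies to this parametrization.

For $1\leq j\leq k$, call the tuple $(k,j,\gamma(0),z_1,\dots,z_j)$ a
\emph{code}. The set of codes arising from all circuits does not depend on the
sample. A code determines the number $W_j$ and the polygons $P_0,\dots,P_j$,
and hence the function
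\[
g_j:=\one_{U(P_j)}-\one_{U(P_{j-1})}.
\]
Note that $|g_j|\leq1$ and $\int g_j^2\,d\nu\leq\lambda a_j$.

\emph{Step 2.} Apply \eqref{bern} once for each code, with $g=g_j$ and
$t=2W_j+nr^2$. To add up the exceptional probabilities, observe that
\[
\beta:=\sum_{z\in\Z^2}e^{-2(1+|z|)}
\leq e^{-2}\Big(\sum_{p\in\Z}e^{-|p|}\Big)^2
=e^{-2}\Big(\frac{e+1}{e-1}\Big)^2<1.
\]
Fix $(k,j,\gamma(0))$. Letting every entry of $z_1,\dots,z_j$ range over all
of $\Z^2$, we see that the sum of $e^{-2W_j}$ over the corresponding codes is
at most $\beta^{2+4+\dots+2^j}<1$. There are at most $4n(5\ln n)^2$ choices of
$(k,j,\gamma(0))$. So, outside an event of probability at most
$Cn^2e^{-nr^2}$, every code satisfies
\begin{equation}\label{increment}
\Big|\int g_j\,d\sigma\Big|
\leq C\Big(\sqrt{\frac{a_jW_j}{n}}+\frac{W_j}{n}+r\sqrt{a_j}+r^2\Big).
\end{equation}

\emph{Step 3.} The first two terms in parentheses are at most
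$Cs_jW_j/\sqrt{qn}$, by the first bound in \eqref{area} and because
$q\leq2nr^2\leq2ns_j^2$. The last two are at most
$Cr\sqrt{s_j\ell}=C2^{-j/2}r\ell$, by the second bound in \eqref{area} and
because $r\leq s_j\leq\ell$.

Since $U(P_0)$ is empty and $P_k=\gamma$, we have
$\one_{U(\gamma)}=g_1+\dots+g_k$. Summing \eqref{increment} over $j$ and using
\eqref{budget}, we obtain
\[
|\sigma(U(\gamma))|
\leq C\ell\Big(\frac{k+q\sqrt k}{\sqrt{qn}}+r\Big)
\leq C\ell\Big(\frac{(\ln n)^{3/4}}{\sqrt n}+r\Big)
\leq Cr\length(\gamma).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{disc} for $d=2$]
Assume that the conclusion of Lemma \ref{circuits} holds and that, as is
almost surely the case, no $X_i$ lies on a grid line.

Let $A\subset[0,1)^2$ be a union of dyadic squares of side $r$, and let
$\Per(A)$ be the length of its boundary in $\R^2$. Orient the boundary of each
of these squares counterclockwise and cancel opposite edges. What remains is
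the boundary of $A$, with equally many edges entering and leaving each vertex.
It is therefore an edge-disjoint union of oriented circuits. Off the grid
lines their winding numbers add up to $\one_A$, since this is true of the
squares. Lemma \ref{circuits} gives
\[
|\sigma(A)|\leq Cr\Per(A).
\]

We apply this to the level sets of $G:=E_mF$, writing
$G=\int_0^\infty(\one_{\{G>t\}}-\one_{\{G<-t\}})\,dt$. The result is
\[
\Big|\int G\,d\sigma\Big|
\leq Cr\int_0^\infty\big(\Per(\{G>t\})+\Per(\{G<-t\})\big)\,dt.
\]
The edge between two adjacent squares $Q,Q'$ of the grid contributes
$r|F_Q-F_{Q'}|$ to the last integral. With $e_1,e_2$ the coordinate vectors,
that integral thus equals
\[
r\sum_{i=1}^2\sum_Q|F_{Q+re_i}-F_Q|
\leq\frac1r\sum_{i=1}^2\|F(\cdot+re_i)-F\|_{L^1}
\leq2\|\nabla F\|_{L^1}.
\qedhere
\]
\end{proof}

\section{The matching result for general $D$.}\label{general}

We first show that an estimate for test functions bounds $d_\infty$ when both
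measures have densities bounded below.

\begin{lemma}\label{transport}
Let $\mu_1,\mu_2$ be probability measures on $D$ with densities at least
$\kappa>0$. Suppose that for some $\delta>0$ and all Lipschitz
$f:\R^d\to\R$,
\[
\int f\,d(\mu_1-\mu_2)\leq\delta\,\|\nabla f\|_{L^1(D)}.
\]
Then $d_\infty(\mu_1,\mu_2)\leq\delta/\kappa$.
\end{lemma}

\begin{proof}
Let $R:=\delta/\kappa$ and let $S\subset\R^d$ be closed and nonempty. Put
\[
f(x):=\max\{1-\dist(x,S)/R,\,0\},\qquad T:=D\cap(S^R\setminus S).
\]
The gradient of $f$ vanishes almost everywhere on $\{f=0\}\cup\{f=1\}$, so
$\|\nabla f\|_{L^1(D)}\leq|T|/R$. Therefore
\begin{align*}
\mu_2(S^R)-\mu_1(S)
&=\int_T(1-f)\,d\mu_2+\int_Tf\,d\mu_1-\int f\,d(\mu_1-\mu_2)\\
&\geq\kappa|T|-\delta|T|/R=0,
\end{align*}
and Strassen's theorem applies.
\end{proof}

\begin{remark}
If $\rho_1,\rho_2$ are the two densities, then by \eqref{poin} the hypothesis
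holds with $\delta=C(D)\|\rho_1-\rho_2\|_{L^\infty(D)}$. After normalizing the
total mass, this also proves \cite[Theorem 1.2]{GTS}, which we do not need.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{tail}. A translation and a dilation affect only the constants,
so we assume $\overline D\subset(0,1)^d$. Then $d_\infty\leq\sqrt d$, and only
$r\leq1$ has to be considered. Increasing $r$ by a factor less than two, we
may assume $r=2^{-m}$ for an integer $m\geq0$.

\emph{Step 1.} We replace $\nu_n$ by a measure with a density. Choose a
maximal set of points $y_i\in D$ with mutual distances at least $r$. Partition
$D$ into cells $V_i$ by assigning each point to the nearest $y_i$, with ties
going to the smallest index. Then
\[
D\cap B(y_i,r/2)\subset V_i\subset B(y_i,r).
\]
By \eqref{cone} we have $\nu(V_i)\geq cr^d$, so there are at most $Cn$ cells.
Apply \eqref{bern} to each $\one_{V_i}$ with $t=n\nu(V_i)/18$. Outside an
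event of probability at most $Cne^{-cnr^d}$,
\begin{equation}\label{cells}
\tfrac12\nu(V_i)\leq\nu_n(V_i)\leq\tfrac32\nu(V_i)\qquad\text{for all } i.
\end{equation}
From now on assume that \eqref{cells} and \eqref{eq:disc} hold. This excludes
an event of probability at most $Cn^2e^{-cnr^d}$. The probability measure
\[
\mu:=\sum_i\frac{\nu_n(V_i)}{\nu(V_i)}\,\nu|_{V_i}
\]
has density at least $1/(2\lambda)$ on $D$. It gives each cell the same mass
as $\nu_n$ does, so coupling within the cells shows that
$d_\infty(\mu,\nu_n)\leq2r$.

\emph{Step 2.} We compare $\mu$ with $\nu$. Let $f$ be Lipschitz and let $F$
be as in \eqref{ext}. Let $KF$ be the function on $D$ which equals
$\nu(V_i)^{-1}\int_{V_i}F\,d\nu$ on $V_i$. By the definition of $\mu$,
\begin{equation}\label{split}
\int f\,d(\mu-\nu)=\int KF\,d\sigma
=\int E_mF\,d\sigma+\int(KF-E_mF)\,d\sigma.
\end{equation}
The first term on the right is controlled by \eqref{eq:disc}. For the second,
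let $Q_x:=x+[-2r,2r]^d$. If $x\in D$, then $Q_x$ contains the cell of $x$ and
the dyadic cube of side $r$ containing $x$. Thus $KF(x)$ and $E_mF(x)$ are
both averages of $F$ against probability densities on $Q_x$ that are bounded
by $Cr^{-d}$. By Poincar\'e's inequality on $Q_x$,
\[
|KF(x)-E_mF(x)|\leq Cr^{-d}\int_{Q_x}|F-F_{Q_x}|\,dy
\leq Cr^{1-d}\int_{Q_x}|\nabla F|\,dy.
\]
For any $y\in\R^d$, the cells meeting $Q_y$ lie in $y+[-4r,4r]^d$, so
\eqref{cells} gives $(\nu+\nu_n)(Q_y)\leq Cr^d$. Since $y\in Q_x$ exactly when
$x\in Q_y$, Fubini's theorem yields
\begin{align*}
\int|KF-E_mF|\,d(\nu+\nu_n)
&\leq Cr^{1-d}\int|\nabla F(y)|\,(\nu+\nu_n)(Q_y)\,dy\\
&\leq Cr\|\nabla F\|_{L^1(\R^d)}.
\end{align*}
Returning to \eqref{split} and using \eqref{ext}, we find that
$\int f\,d(\mu-\nu)\leq Cr\|\nabla f\|_{L^1(D)}$ for every Lipschitz $f$.
Lemma \ref{transport} with $\kappa=1/(2\lambda)$ gives
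$d_\infty(\nu,\mu)\leq Cr$. By the triangle inequality,
\[
d_\infty(\nu,\nu_n)\leq d_\infty(\nu,\mu)+d_\infty(\mu,\nu_n)\leq Cr.
\]
This proves \eqref{tail}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
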